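\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\mU}{\mathscr{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\up}[2]{(#1\upharpoonright #2)}
\DeclareMathOperator{\sy}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}

\begin{document}
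\title{Positivity of Strong Maximal Rank classes in every degree and corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The series $\g^r_d$ on a curve of genus $g$ whose images lie on at least $a$ independent hypersurfaces of degree $m$ form a determinantal locus. For $r\ge4$ and $g-d+r\ge0$, we prove that the class of this locus is positive whenever its expected dimension is non-negative, with finitely many exceptions $(m,g,r,d,a)$ in total. The locus is then non-empty on every curve. Cotterill, Alonso Gonzalo and Zhang studied the case in which quadratic multiplication fails to be surjective in expected codimension $N$. In that case we replace their hypothesis $r\ge12N-2$ by $r\ge\min\{2\sqrt N+43,\,365\}$. We also show that their theorem for $N\le7$ is sharp, by finding a negative class with $N=8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

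A linear series $(L,V)$ of degree $d$ and dimension $r$ on a curve $C$ of genus $g$ comes with multiplication maps
\[
v_m:\sy^mV\to H^0(C,L^{\otimes m}),\qquad m\ge2,
\]
whose kernels are the equations of the image of $C$ in $\mathbb P^r$. By Larson's theorem \cite{Lar}, these maps have maximal rank when the curve and the series are general. The \emph{Strong Maximal Rank Conjecture} (SMRC) of Aprodu and Farkas \cite{AF} concerns the remaining series on a general curve. When $\rho=g-(r+1)(g-d+r)$ is less than $r-2$, it predicts that the locus where $v_m$ drops rank has the dimension expected of a determinantal locus.

\medskip
Cotterill, Alonso Gonzalo and Zhang \cite{CAZ} posed the non-emptiness half of the conjecture for $m=2$ with no upper bound on $\rho$, and approached it through the class of the locus. Suppose that the dimension of the source of $v_2$ exceeds that of the target by $N-1$, where $1\le N\le\rho$. Their main theorem says that the class is positive when $N\le7$, apart from four triples $(g,r,d)$ for which it vanishes, and also when $r\ge12N-2$. Since $N$ can be as large as about $r^2/4$, this leaves most triples undecided.

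\medskip
We treat all $N$, all degrees $m$ and all coranks together. For $a\ge1$, set
\[
\cM^r_d(C;m,a):=\{(L,V)\in G^r_d(C)\mid\dim\ker v_m\ge a\},\qquad
b:=a-\binom{r+m}{m}+md-g+1.
\]
We call $(m,g,r,d,a)$ \emph{admissible} if
\[
m\ge2,\qquad r\ge2,\qquad g-d+r\ge0,\qquad a,b\ge1,\qquad ab\le\rho.
\]
Here $b$ is the dimension of the cokernel that accompanies a kernel of dimension $a$, and $\rho-ab$ is the expected dimension of the locus. The \emph{SMRC class} is the Porteous class of $\cM^r_d(C;m,a)$. As in \cite{CAZ}, we call it \emph{positive} if its product with $\theta^{\rho-ab}$ has strictly positive degree, where $\theta$ is the theta divisor. The setting of the main theorem of \cite{CAZ} is $(m,a,b)=(2,N,1)$.

\begin{thm}[= Propositions~\ref{prop:onequadric}, \ref{prop:larger} and \ref{prop:largem}]\label{thm:main}
The SMRC class is positive for all but finitely many admissible $(m,g,r,d,a)$ with $r\ge4$.
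\end{thm}

None of the five parameters is fixed in this statement. In particular, there is no exception once $r$ or $m$ exceeds an absolute constant. The hypothesis $r\ge4$ cannot be weakened, since infinitely many classes vanish when $r=3$ (Section~\ref{subsec:known}).

\medskip
In the setting of \cite{CAZ} we obtain an explicit result. It also shows that positivity does not hold for all $N\ge3$, as one might have expected from the cases $3\le N\le7$.

\begin{thm}[= Proposition~\ref{prop:quadrics} and Example~\ref{ex:negative}]\label{thm:quadrics}
Consider an admissible tuple with $(m,a,b)=(2,N,1)$. The SMRC class is positive whenever
\[
r\ge\min\{2\sqrt N+43,\ 365\}.
\]
For $(g,r,d)=(8,6,14)$, where $N=8$, the class is a zero-cycle of degree $-8442$.
\end{thm}

For comparison, admissibility alone forces $r\ge2\sqrt N$. Positivity gives the following existence theorem.

\begin{thm}[= Corollaries~\ref{cor:explicit} and \ref{cor:all}]\label{thm:existence}
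Let $(m,g,r,d,a)$ be admissible with $r\ge3$. Apart from the tuples $(2,g,3,g+2,1)$ with $g$ odd and finitely many others, $\cM^r_d(C;m,a)$ is non-empty for every smooth curve $C$ of genus $g$, and all its components have dimension at least $\rho-ab$. There is no exception for which $r\ge55$ and either $ab\le r$ or $ma>r$.
\end{thm}

We do not determine the finite exceptional sets. Outside the explicit ranges, the bounds on them that our proofs yield are enormous. We also prove no upper bound on the dimensions of the loci, and the series that we produce need not be very ample.

\medskip
The class is an alternating sum, and the bound $r\ge12N-2$ of \cite{CAZ} comes from comparing consecutive terms. We instead twist the tautological bundle by a small multiple of $\theta$. The twist must be large enough to remove the alternating signs, and this is governed by the \emph{smallest} zero of one Laguerre polynomial. It must also be small enough that the Schur classes of the twisted bundle stay positive, and this is governed by the \emph{largest} zero of another. In the range of Theorem~\ref{thm:quadrics} both requirements can be met. In general the second may fail for partitions with a long first row, and we show that the other partitions outweigh these.

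\subsection*{Roadmap}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:tools} collects the facts that we need about Schur functions and Laguerre polynomials. In Section~\ref{sec:smrc} we express the degree of the SMRC class through a linear functional on symmetric polynomials, and review the known cases. Section~\ref{sec:enum} contains the twisting argument and the proofs of Theorems~\ref{thm:main} and \ref{thm:quadrics}. We deduce Theorem~\ref{thm:existence} in Section~\ref{sec:existence}.

\section{Notation for linear series and partitions}\label{sec:notation}

\begin{nt}
Curves are smooth, connected and projective over $\mathbb C$. We write
\[
n=r+1,\qquad s=g-d+r,\qquad A=n+s,\qquad B=\binom{n+m-1}{m},\qquad B'=\frac{mB}{m+n-1}.
\]
Thus $\rho=g-ns$, $B=\dim\sy^m\mathbb C^n$ and $B'=\dim\sy^{m-1}\mathbb C^n\ge n$.
\end{nt}

\begin{nt}
Let $X=(x_1,\dots,x_n)$ be variables. Let $Y$ be the list of the $B$ linear forms $x_I=\sum_jI_jx_j$, where $I\in\mathbb Z_{\ge0}^n$ and $\sum_jI_j=m$. We write $X-\varepsilon$ for $(x_1-\varepsilon,\dots,x_n-\varepsilon)$, and $\Delta(X)$ for $\prod_{i<j}(x_i-x_j)$. The Schur, elementary, complete and power sum symmetric functions are $\bfs_\nu$, $e_k$, $h_k$ and $p_k$.
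\end{nt}

\begin{nt}
Unless otherwise stated, $\nu$ is a partition with at most $n$ parts, and $l_i=\nu_i+n-i$. We let $f^{\nu/\kappa}$ be the number of standard tableaux of shape $\nu/\kappa$. We set
\[
\up A\nu=\prod_{(i,j)\in\nu}(A+j-i),\qquad \ct(\nu)=\sum_{(i,j)\in\nu}(j-i).
\]
The hook-content formula reads $\bfs_\nu(1^A)=\up A\nu f^\nu/|\nu|!$.
\end{nt}

\section{Schur functions and Laguerre polynomials}\label{sec:tools}

\subsection{Schur classes of symmetric powers}

We use two known theorems.

\begin{thm}[{Pragacz, \cite[Cor.~7.2]{Pra}}]\label{thm:pragacz}
For every partition $\mu$, the polynomial $\bfs_\mu(Y)$ is a non-negative linear combination of the $\bfs_\nu(X)$.
\end{thm}

Let $\mu\vdash k$ have at most $B$ parts. The theorem shows that the identity
\begin{equation}\label{eq:pi}
\frac{\bfs_\mu(Y)}{m^k\,\bfs_\mu(1^B)}=\sum_{\nu\vdash k}\pi_\mu(\nu)\,\frac{\bfs_\nu(X)}{\bfs_\nu(1^n)}
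\end{equation}
defines non-negative numbers $\pi_\mu(\nu)$. Setting $X=1^n$, we see that $\pi_\mu$ is a probability distribution.

\begin{thm}[{Binomial formula, \cite[Thms~5.1 and 8.1]{OO}}]\label{thm:binomial}
For $\kappa\subset\nu$, set $\binom\nu\kappa=\binom{|\nu|}{|\kappa|}f^\kappa f^{\nu/\kappa}/f^\nu$. Then
\[
\frac{\bfs_\nu(1+x_1,\dots,1+x_n)}{\bfs_\nu(1^n)}=\sum_{\kappa\subset\nu}\binom\nu\kappa\frac{\bfs_\kappa(X)}{\bfs_\kappa(1^n)}.
\]
\end{thm}

Note that $\sum_{\kappa\vdash j}\binom\nu\kappa=\binom{|\nu|}{j}$. The next lemma says that $\pi_\mu$ is concentrated near the rectangle with $n$ rows, whatever the shape of $\mu$.

\begin{defn}
A partition $\nu\vdash k$ is \emph{balanced} if $\sum_{i=1}^n(\nu_i-k/n)^2\le2(k^2/B'+nk)$.
\end{defn}

\begin{lem}\label{lem:balanced}
The balanced partitions have $\pi_\mu$-probability at least $1/2$.
\end{lem}

\begin{proof}
Replace $x_i$ by $1+x_i$ in \eqref{eq:pi}, so that $x_I/m$ becomes $1+x_I/m$. Apply Theorem~\ref{thm:binomial} on both sides and take quadratic parts:
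\[
\sum_{\kappa\vdash2}\binom\mu\kappa\frac{\bfs_\kappa(Y)}{m^2\bfs_\kappa(1^B)}
=\sum_\nu\pi_\mu(\nu)\sum_{\kappa\vdash2}\binom\nu\kappa\frac{\bfs_\kappa(X)}{\bfs_\kappa(1^n)}.
\]
Now apply the linear form $p_1(X)^2\mapsto n$, $p_2(X)\mapsto n^2$. It sends the quotient on the right to $1$ for $\kappa=(2)$, and to $-1$ for $\kappa=(1,1)$. Frobenius' formula for the character of a transposition gives $\binom{\nu}{(2)}-\binom{\nu}{(1,1)}=\ct(\nu)$. So the right side becomes the mean of $\ct(\nu)$.

For the left side, we have
\[
p_1(Y)=\frac{mB}{n}p_1(X),\qquad
p_2(Y)=\frac{mB}{n(n+1)}\big((m+n)p_2(X)+(m-1)p_1(X)^2\big).
\]
Hence its two quotients become $(B/n\pm B/B')/(B\pm1)$. Both are at most $1/n+1/B'$, so the mean of $2\ct(\nu)$ is at most $k^2/n+k^2/B'$.

Since the $\nu_i$ decrease, $\sum_i(2i-1)\nu_i\le nk$. Therefore
\[
\sum_i(\nu_i-k/n)^2=2\ct(\nu)+\sum_i(2i-1)\nu_i-k^2/n
\]
has mean at most $k^2/B'+nk$. Markov's inequality finishes the proof.
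\end{proof}

\subsection{Zeros and Wronskians of Laguerre polynomials}

For $\alpha\ge0$, the monic Laguerre polynomials are defined by $P^\alpha_0=1$ and
\begin{equation}\label{eq:rec}
P^\alpha_{l+1}(z)=(z-2l-\alpha-1)P^\alpha_l(z)-l(l+\alpha)P^\alpha_{l-1}(z).
\end{equation}
They are orthogonal for the measure $z^\alpha e^{-z}dz$ on $(0,\infty)$. Let $T^\alpha_h$ be the symmetric tridiagonal matrix, indexed by $0\le q<h$, with diagonal entries $2q+\alpha+1$ and with $(q-1,q)$ entry $\sqrt{q(q+\alpha)}$. By \eqref{eq:rec}, its eigenvalues are the zeros of $P^\alpha_h$. The following bound is of a classical kind.

\begin{lem}\label{lem:zeros}
The eigenvalues of $T^\alpha_h$ lie between $(\sqrt{h+\alpha}-\sqrt{h-1})^2$ and $(\sqrt{h+\alpha}+\sqrt{h-1})^2$, endpoints included. In particular, they are less than $4h+2\alpha$.
\end{lem}

\begin{proof}
The case $h=1$ is clear. For $h\ge2$, put $c=\sqrt{(h+\alpha)/(h-1)}$. We have
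\[
2\sqrt{q(q+\alpha)}\,|v_{q-1}v_q|\le c^{-1}(q+\alpha)v_{q-1}^2+cq\,v_q^2.
\]
So the quadratic form of $T_h^\alpha$ lies between the two forms
\[
\sum_q\big[(q+\alpha+1)(1\mp c^{-1})+q(1\mp c)\big]v_q^2.
\]
The coefficient with minus signs decreases with $q$, and the one with plus signs increases. Their values at $q=h-1$ are the stated bounds.
\end{proof}

From now on $P_l=P^s_l$, so that $P_l(z)=\sum_p(-1)^{l-p}\binom lp\frac{(l+s)!}{(p+s)!}z^p$. Define the Wronskian
\[
W_\nu(z)=\det\bigg(\frac{1}{(n-j)!}\,\frac{d^{\,n-j}}{dz^{n-j}}P_{l_i}(z)\bigg)_{1\le i,j\le n}.
\]
The study of the signs of such determinants goes back to Karlin, McGregor and Szeg\H{o} \cite{KM,KS}. We need a lower bound.

\begin{lem}\label{lem:wronskian}
If $\xi$ exceeds every zero of $P_h$ and $l_1\le h$, then $W_\nu(\xi)\ge\prod_{i=1}^nP_{\nu_i}(\xi)>0$.
\end{lem}

\begin{proof}
Consider any positive measure supported on $h$ points of $(-\infty,\xi)$. For $l\le h$ it has a unique monic polynomial $P_l$ of degree $l$ orthogonal to all polynomials of lower degree, and $P_l(\xi)>0$. By Gauss quadrature, the Laguerre polynomials arise in this way. We prove the inequality for every such measure by induction on $n$. The case $n=1$ is an equality.

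Multiply the measure by $\xi-z$, and use a star for the polynomials and Wronskians of the new measure. For $j<h$, Christoffel's formula reads
\begin{equation}\label{eq:christoffel}
\frac{P_{j+1}(z)}{P_{j+1}(\xi)}-\frac{P_j(z)}{P_j(\xi)}=(z-\xi)\frac{P^*_j(z)}{P_{j+1}(\xi)}.
\end{equation}
The Christoffel--Darboux formula then gives $P_j(\xi)P_j^*(\xi)/\|P_j\|^2=\sum_{i\le j}P_i(\xi)^2/\|P_i\|^2$. Hence $P^*_j(\xi)\ge P_j(\xi)$.

Divide row $i$ of $W_\nu(\xi)$ by $P_{l_i}(\xi)$, and subtract from each row but the last the row below it. The last column becomes $(0,\dots,0,1)$. By \eqref{eq:christoffel} and multilinearity,
\[
W_\nu(\xi)=\prod_{i=1}^nP_{l_i}(\xi)\sum_{\kappa}\frac{W^*_\kappa(\xi)}{\prod_{i<n}P_{\kappa_i+n-i}(\xi)}.
\]
Here $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ satisfies $\nu_{i+1}\le\kappa_i\le\nu_i$, and $W^*_\kappa$ has size $n-1$. All terms are positive by induction. The term with $\kappa_i=\nu_i$ for all $i$ contributes $P_{\nu_n}(\xi)W^*_\kappa(\xi)$, which is at least $\prod_iP_{\nu_i}(\xi)$.
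\end{proof}

\subsection{A linear functional and its translates}

\begin{defn}
Let $\lag\cdot\rag$ be the linear functional on symmetric polynomials in $X$ given by
\[
\lag\bfs_\nu(X)\rag=\frac{\bfs_\nu(1^n)}{\up A\nu}.
\]
For $\xi>0$, set $\omega_\nu(\xi)=\lag\bfs_\nu(X-\xi^{-1})\rag/\bfs_\nu(1^n)$.
\end{defn}

Let $\eta_j$ be the functional on polynomials in one variable with $\eta_j(x^l)=1/(l+s-j)!$, where the reciprocal factorial of a negative integer is zero.

\begin{lem}\label{lem:omega}
Let $\phi_1,\dots,\phi_n$ be polynomials in one variable, and let $\nu\vdash k$. Then
\begin{align}
\Big\lag\frac{\det(\phi_i(x_j))}{\Delta(X)}\Big\rag&=\det\big(\eta_{n-j}(\phi_i)\big)\cdot\prod_{j=0}^{n-1}\frac{(s+j)!}{j!},\label{eq:det}\\
\omega_\nu(\xi)&=\frac{W_\nu(\xi)}{\xi^k\,\bfs_\nu(1^n)\,\up A\nu},\label{eq:wr}\\
|\omega_\nu(\xi)|&\le\frac{\big(1+(A+k)/\xi\big)^k}{\up A\nu}.\label{eq:crude}
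\end{align}
\end{lem}

\begin{proof}
Both sides of \eqref{eq:det} are alternating and multilinear, so we may take $\phi_i=x^{l_i}$. The determinant on the right is then $\Delta(l)/\prod_i(l_i+s)!$. The formula follows from
\[
\Delta(l)=\bfs_\nu(1^n)\prod_{j=0}^{n-1}j!,\qquad \prod_i(l_i+s)!=\up A\nu\prod_{j=0}^{n-1}(s+j)!.
\]

The same check shows that \eqref{eq:det} remains true if $\eta_j$ is replaced by $x^l\mapsto j!\binom lj/(l+s)!$. This functional sends $(x-\xi^{-1})^l$ to the $j$-th derivative at $z=1$ of
\[
\sum_p\binom lp(-\xi)^{p-l}\frac{z^p}{(p+s)!}=\frac{P_l(\xi z)}{\xi^l(l+s)!}.
\]
Taking $\phi_i=(x-\xi^{-1})^{l_i}$ gives \eqref{eq:wr}.

Finally, Theorem~\ref{thm:binomial} gives $\omega_\nu(\xi)=\sum_{\kappa}\binom\nu\kappa(-\xi)^{|\kappa|-k}/\up A\kappa$. Since $\up A\nu/\up A\kappa\le(A+k)^{k-|\kappa|}$, we obtain \eqref{eq:crude}.
\end{proof}

\section{Strong Maximal Rank loci of arbitrary corank}\label{sec:smrc}

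From now on, $(m,g,r,d,a)$ is admissible.

\subsection{Basic inequalities}
Substituting $g=\rho+ns$ and $d=g+r-s$ in the definition of $b$ gives
\begin{equation}\label{eq:rank}
B-a+b=(m-1)\rho+(mn-m-n)s+mr+1.
\end{equation}
We have $\rho+a-b\ge ab+a-b\ge2a-1$. It follows that
\begin{equation}\label{eq:B}
B\ge2a+(mn-m-n)s.
\end{equation}
For $m=2$, equation \eqref{eq:rank} gives
\begin{equation}\label{eq:m2}
2a-1\le\rho+a-b=\tfrac12(n-2)(n-1-2s),\qquad\text{and hence}\qquad 2s\le n-2.
\end{equation}
Our twist will be by $\theta/\xi$, where
\begin{equation}\label{eq:xi}
\xi:=\frac1m\Big(\sqrt{B+b-1}-\sqrt{a+b-2}\Big)^2.
\end{equation}

\begin{lem}\label{lem:sizes}
Suppose that $n\ge4$ and $(m,a)\ne(2,1)$.
\begin{enumerate}
\item We have $\max\{\rho,\,ns,\,n^2\}\le4B/m\le100\,\xi$. In particular, there are finitely many such tuples for each $(m,n)$.
\item For fixed $n$ and $m\to\infty$, we have $\xi\to\infty$ and $\rho+(n-1)s\le(1+o(1))\xi$, uniformly in the other parameters.
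\end{enumerate}
\end{lem}

\begin{proof}
Since $ab\le\rho$ and $(m-1)a\ge2$, we have $b\le(m-1)\rho/2$. By \eqref{eq:rank},
\[
B-a\ge\tfrac12(m-1)\rho+(mn-m-n)s\ge\max\big\{b,\ \tfrac m4(\rho+ns)\big\}.
\]
Also $B/m$ increases with $m$, so $B/m\ge n(n+1)/4$. This proves the first inequality in (1). For the second, we use $2a\le B$ and $a+b\le B$:
\[
\sqrt{m\xi}=\frac{B-a+1}{\sqrt{B+b-1}+\sqrt{a+b-2}}\ge\frac{B/2}{\sqrt{2B}+\sqrt B}\ge\frac{\sqrt B}{5}.
\]
In (2), the bounds $a,b\le\rho\le4B/m$ show that $\xi\sim B/m\to\infty$. Now divide \eqref{eq:rank} by $m$.
\end{proof}

\subsection{The SMRC class}
Define symmetric polynomials $c_j$ and $F$ in $X$ by
\begin{equation}\label{eq:F}
c(t)=\sum_jc_jt^j=e^{-m^2t}\prod_I(1-tx_I)^{-1},\qquad F=\det(c_{b+j-i})_{1\le i,j\le a}.
\end{equation}
The following calculation is the one in \cite{CAZ}, carried out for general $(m,a,b)$. The intersection numbers that it uses go back to Harris and Tu \cite{HT}.

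\begin{lem}\label{lem:class}
On every curve $C$ of genus $g$, the product of the SMRC class with $\theta^{\rho-ab}$ has degree
\[
\lag F\rag\cdot g!\prod_{j=0}^{r}\frac{j!}{(s+j)!}.
\]
If $\lag F\rag\ne0$, then $\cM^r_d(C;m,a)$ is non-empty. In any case, each of its components has dimension at least $\rho-ab$.
\end{lem}

\begin{proof}
Let $\mL$ be a Poincar\'e bundle on $C\times\Pic^d(C)$, trivial over one point of $C$, and let $\pi_2$ be the second projection. Let $D$ be the pullback of a reduced divisor of large degree $\delta$ on $C$. Let $\mU$ be the tautological subbundle on $\Gr(n,\pi_{2*}\mL(D))$, and interpret $X$ as the Chern roots of $\mU^\vee$.

The scheme $G^r_d(C)$ is the zero locus of $\mU\to\pi_{2*}(\mL(D)|_D)$. So its components have dimension at least $\rho$, and it carries a localized top Chern class $[G]$ of dimension $\rho$. Up to numerical equivalence, $\pi_{2*}(\mL(D)|_D)$ has trivial Chern classes and $c(\pi_{2*}\mL(D))=e^{-\theta}$; see \cite[Ch.~VII]{ACGH}. The image of $[G]$ in the Grassmann bundle is therefore $(x_1\cdots x_n)^\delta$. The Gysin formula for Schur classes \cite[\S3]{CAZ} and \eqref{eq:det} give
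\[
\int_{[G]}\bfs_\nu(X)\,\theta^{\rho-|\nu|}=g!\det\Big(\frac1{(\nu_i+s-i+j)!}\Big)=\lag\bfs_\nu(X)\rag\cdot g!\prod_{j=0}^r\frac{j!}{(s+j)!}.
\]

Next, $md>2g-2$. For $m=2$ this follows from \eqref{eq:m2}, which gives $d>g$. For $m\ge3$ it follows from $\rho\ge0$, which gives $d>2g/3$. Hence $\pi_{2*}\mL^{\otimes m}$ is a vector bundle of rank $B-a+b$ whose formation commutes with base change. By Grothendieck--Riemann--Roch, its total Chern class is $e^{-m^2\theta}$.

Our locus is where $\sy^m\mU\to\pi_{2*}\mL^{\otimes m}$ has rank at most $B-a$ on $G^r_d(C)$. This gives the dimension bound. The SMRC class is by definition
\[
\det\big(c_{b+j-i}(\pi_{2*}\mL^{\otimes m}-\sy^m\mU)\big)_{1\le i,j\le a}\cap[G],
\]
and it vanishes if the locus is empty \cite[Thm~14.4]{Ful}. The determinant is $F$, made homogeneous of degree $ab$ by powers of $\theta$.
\end{proof}

\subsection{Earlier results}\label{subsec:known}
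Besides the main theorem of \cite{CAZ}, the closest results concern quadrics on a general curve.
\begin{enumerate}
\item Robu \cite{Rob} determines the locus where $v_2$ drops rank for $r=3$. He also constructs components of the expected dimension for $r=4$, and in a range with $d>g+r$ for larger $r$.
\item Lian \cite{Lia} constructs non-degenerate maps to a smooth quadric whenever $r\ge4$, $\rho\ge0$ and $d\ge g+\lfloor r/2\rfloor+1$. Thus non-emptiness is already known for $(m,a)=(2,1)$ and $r\ge4$.
\item In the opposite direction, $v_2$ is injective for every $\g^6_{g+3}$ when $g=22,23$ \cite{FJP,LOTZ}. The expected dimension is negative there.
\end{enumerate}

The tuple $(2,g,3,g+2,1)$ is admissible for $g\ge5$, with $b=\rho=g-4$. For odd $g$ its locus is empty on a general curve \cite[Thm~1.1]{Rob}, since a quadric would produce two pencils of total degree at most $g+2$. By Lemma~\ref{lem:class}, these infinitely many classes have degree zero.

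\section{Positivity of SMRC classes}\label{sec:enum}

\subsection{Removing the signs by a twist}
Let $\xi$ be as in \eqref{eq:xi}, and write $\omega_\nu=\omega_\nu(\xi)$. Put $u=m/\xi$. Replacing $X$ by $X-\xi^{-1}$ replaces $Y$ by $Y-u$.

\begin{prop}\label{prop:twist}
We have $F=\sum_{\mu\subset(b^a)}\gamma_\mu\,\bfs_\mu(Y-u)$, where $\gamma_\mu\ge0$ for all $\mu$ and $\gamma_{(b^a)}=1$.
\end{prop}

\begin{proof}
Take variables $t_1,\dots,t_a$ and put $\tau_i=t_i/(1-ut_i)$. Then
\[
1-t_ix_I=(1-ut_i)\big(1-\tau_i(x_I-u)\big),\qquad \Delta(t)=\Delta(\tau)\prod_i(1-ut_i)^{a-1}.
\]
Set $\beta=B-a+1$, and define a lower unitriangular matrix $M=(M_{pq})_{p,q\ge0}$ by
\[
\phi_q(t):=e^{-m^2t}\,t^q(1-ut)^{-\beta-q}=\sum_pM_{pq}t^p.
\]
Cauchy's identity gives
\[
\Delta(t)\prod_{i=1}^ac(t_i)=\sum_{\mu}\bfs_\mu(Y-u)\det\big(\phi_{\mu_j+a-j}(t_i)\big),
\]
where $\mu$ has at most $a$ parts. The coefficient of $\prod_it_i^{b+a-i}$ on the left is $F$. So the expansion holds with $\gamma_\mu=\det(M_{b+a-i,\,\mu_j+a-j})$. This minor vanishes unless $\mu\subset(b^a)$, and equals $1$ for $\mu=(b^a)$.

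Put $h=a+b-1$, and let $M^{(p)}$ be the block of $M$ with indices $0,\dots,p$. It remains to show that $M^{(h)}$ is totally non-negative, that is, that all its minors are non-negative. We use the standard argument for matrices generated by a three-term recurrence; compare \cite[Thm~2.3]{CLW}. Differentiation gives
\[
\phi_q'=q\,\phi_{q-1}+\big(u(2q+\beta)-m^2\big)\phi_q+u^2(\beta+q)\,\phi_{q+1}.
\]
Thus the rows of $M$ satisfy $(p+1)M_{p+1,\bullet}=M_{p,\bullet}J$, where $J$ is tridiagonal with
\[
J_{q-1,q}=q,\qquad J_{qq}=u(2q+\beta)-m^2,\qquad J_{q+1,q}=u^2(\beta+q).
\]
The principal minors of $J$ with indices less than $h$ equal those of $uT^{B-a}_h-m^2\,\mathrm{Id}$. By Lemma~\ref{lem:zeros}, the eigenvalues of $T_h^{B-a}$ are at least $m\xi=m^2/u$. So these minors are non-negative.

Every non-zero minor of a tridiagonal matrix is a product of principal minors and off-diagonal entries. Hence, for $1\le p\le h$, the block $J^{(p)}$ with rows $0,\dots,p-1$ and columns $0,\dots,p$ is totally non-negative. Now $M^{(p)}$ is obtained from $M^{(p-1)}J^{(p)}$ by scaling the rows by positive numbers and placing $(1,0,\dots,0)$ on top. Induction and the Cauchy--Binet formula finish the proof.
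\end{proof}

\begin{defn}
A partition $\nu$ is \emph{short} if $4(\nu_1+n)+2s\le\xi$, and \emph{long} otherwise.
\end{defn}

Lemmas~\ref{lem:zeros} and \ref{lem:wronskian}, together with \eqref{eq:wr}, show that
\begin{equation}\label{eq:short}
\omega_\nu\ge\frac{\prod_iP_{\nu_i}(\xi)}{\xi^k\,\bfs_\nu(1^n)\,\up A\nu}>0\qquad\text{for every short }\nu\vdash k.
\end{equation}

\begin{cor}\label{cor:criterion}
The SMRC class is positive under either of the following hypotheses.
\begin{enumerate}
\item For every $\mu\subset(b^a)$, the distribution $\pi_\mu$ is supported on short partitions.
\item For every $k\le ab$, each balanced $\nu\vdash k$ is short and satisfies $\omega_\nu>|\omega_{\tilde\nu}|$ for all long $\tilde\nu\vdash k$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:pi}, $\lag\bfs_\mu(Y-u)\rag$ is a positive multiple of $\sum_\nu\pi_\mu(\nu)\omega_\nu$. Under (1) this sum is positive by \eqref{eq:short}. Under (2) it is positive by \eqref{eq:short} and Lemma~\ref{lem:balanced}, because the long partitions have probability at most $1/2$. Now apply Proposition~\ref{prop:twist} and Lemma~\ref{lem:class}.
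\end{proof}

\begin{cor}\label{cor:small}
The SMRC class is positive if $r\ge55$ and $ab\le r$.
\end{cor}

\begin{proof}
Put $Q=B/m$, so that $Q\ge n^2/4$. By \eqref{eq:B}, $s\le2Q/(n-2)$. Since $a+b-2\le n$, we have $\sqrt\xi\ge\sqrt Q-\sqrt{n/2}$. For $n\ge56$ it follows that
\[
8n+2s\le Q\Big(\frac{32}n+\frac4{n-2}\Big)<0.65\,Q<Q\big(1-\sqrt{2/n}\big)^2\le\xi.
\]
So every partition of size at most $r$ is short.
\end{proof}

\subsection{Quadrics in the surjective range}
Here $(m,a,b)=(2,N,1)$. The determinant $F$ is the coefficient of $t^N$ in $1/c(-t)$, so
\begin{equation}\label{eq:FN}
F=\sum_{k=0}^N\frac{(-4)^{N-k}}{(N-k)!}\,e_k(Y).
\end{equation}
The number $\lag F\rag$ is denoted by $\overline S(g,r,d)$ in \cite{CAZ}.

\begin{prop}\label{prop:quadrics}
The SMRC class is positive if $r\ge2\sqrt N+43$, and also if $r\ge365$.
\end{prop}

\begin{proof}
Only $n$ of the forms $x_i+x_j$ involve $x_1$. So each $\bfs_\nu(X)$ that occurs in $\bfs_{(1^k)}(Y)=e_k(Y)$ has $\nu_1\le n$. By Corollary~\ref{cor:criterion}(1), it suffices to prove $8n+2s\le\frac12(\sqrt B-\sqrt{N-1})^2$. As $\sqrt B>n/\sqrt2$, this follows from
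\begin{equation}\label{eq:goal}
2\sqrt{4n+s}+\sqrt{N-1}\le\frac n2+\lambda n,\qquad\text{where }\lambda=\frac{\sqrt2-1}{2}.
\end{equation}

Suppose that $r\ge2\sqrt N+43$, so that $\sqrt N\le n/2-22$. Since $s\le n/2$, we have
\[
2\sqrt{4n+s}\le3\sqrt{2n}\le\lambda n+\frac9{2\lambda}<\lambda n+22,
\]
and \eqref{eq:goal} holds.

Now suppose that $r\ge365$. By \eqref{eq:m2} and the inequality of arithmetic and geometric means,
\[
\sqrt{N-1}\le\tfrac12\sqrt{(n-2)(n-1-2s)}\le\tfrac n2-\tfrac s2-\tfrac34.
\]
Also $2\sqrt{4n+s}\le4\sqrt n+s/2$. So \eqref{eq:goal} follows from $4\sqrt n\le\lambda n+3/4$. At $n=366$ the left side is less than $76.53$ and the right side exceeds $76.55$. The difference increases with $n$ from there on.
\end{proof}

\begin{ex}\label{ex:negative}
Let $(g,r,d)=(8,6,14)$, so that $s=0$, $A=n=7$ and $N=\rho=8$. The class is a zero-cycle of degree $8!\,\lag F\rag$. We lift the $e_k(Y)$, and with them $F$, to symmetric functions in infinitely many variables by means of the identity
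\[
\sum_{j\ge0}p_j(Y)\frac{z^j}{j!}=\frac{\chi(z)^2+\chi(2z)}2,\qquad \chi(z)=7+\sum_{j\ge1}p_j\frac{z^j}{j!}.
\]
Consider two ring homomorphisms on symmetric functions. The first, $\varphi$, sends $p_1$ to $1$ and the other $p_j$ to $0$; it sends $\bfs_\nu$ to $f^\nu/|\nu|!$. The second, $\psi$, sends $p_j$ to $(-1)^{j-1}$; it sends each $\bfs_{(1^k)}$ to $1$ and all other Schur functions to $0$.

Since $A=n$, we have $\lag\bfs_\nu(X)\rag=\varphi(\bfs_\nu)$ when $\nu$ has at most $7$ parts. The only other partition of size at most $8$ is $(1^8)$, and $\bfs_{(1^8)}(X)=0$. Therefore
\[
8!\,\lag F\rag=8!\,\varphi(F)-\psi(e_8(Y)).
\]
The series $\frac12(\chi(z)^2+\chi(2z))$ becomes $28+8z+z^2/2$ under $\varphi$, and $36-8e^{-z}$ under $\psi$. Accordingly, $\sum_ke_k(Y)t^k$ becomes $e^{8t-t^2/2}$ and $(1-t)^{-8}$. By \eqref{eq:FN}, $\varphi(F)$ is the coefficient of $t^8$ in $e^{4t-t^2/2}$. We obtain
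\[
8!\,\lag F\rag=(4^8-28\cdot4^6+210\cdot4^4-420\cdot4^2+105)-\binom{15}8=-2007-6435=-8442.
\]
\end{ex}

\subsection{Quadrics in the injective range}
When $(m,a)=(2,1)$, the codimension $b$ is not bounded in terms of $r$, so we argue differently. We express the class as a moment of a random variable, using matrix integrals of the kind studied by James \cite{Jam}.

Let $U$ be a Haar-distributed unitary matrix of size $A$, and let $U_0$ be its upper left $n\times n$ block. Put $R=\frac12\|U_0+U_0^T\|^2$, where $\|S\|^2=\tr SS^*$.

\begin{prop}\label{prop:onequadric}
If $(m,a)=(2,1)$, then $b!\,\lag F\rag=\EE(R-4)^b$. The SMRC class is positive for $r\ge10$, and with finitely many exceptions for $4\le r\le9$.
\end{prop}

\begin{proof}
Since $F=\sum_k(-4)^{b-k}h_k(Y)/(b-k)!$, the formula follows once we show that $k!\,\lag h_k(Y)\rag=\EE R^k$.

Let $S$ be a standard complex Gaussian vector in the Hermitian space of complex symmetric $n\times n$ matrices, independent of $U$. View $X$ as a diagonal matrix. Then $2\tr(XSS^*)=\sum_{i\le j}(x_i+x_j)Z_{ij}$, where the $Z_{ij}$ are independent exponential variables of mean $1$. The $k$-th moment of this sum is $k!\,h_k(Y)$. The law of $SS^*$ is invariant under unitary conjugation. So the identity $p_1^k=\sum_\nu f^\nu\bfs_\nu$ and Schur's lemma give
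\[
k!\,h_k(Y)=2^k\sum_{\nu\vdash k}f^\nu\,\EE[\bfs_\nu(SS^*)]\,\frac{\bfs_\nu(X)}{\bfs_\nu(1^n)}.
\]
Here $\bfs_\nu$ of a matrix means $\bfs_\nu$ of its eigenvalues. For fixed $S$, extended by zeros to size $A$, the Schur orthogonality relations give
\[
\EE_U|\tr SU_0|^{2k}=\sum_{\nu\vdash k}(f^\nu)^2\frac{\bfs_\nu(SS^*)}{\bfs_\nu(1^A)}=k!\sum_{\nu\vdash k}f^\nu\frac{\bfs_\nu(SS^*)}{\up A\nu}.
\]
Hence $k!\,\lag h_k(Y)\rag=2^k\,\EE|\tr SU_0|^{2k}/k!$. For fixed $U$, the variable $\tr SU_0$ is a complex Gaussian of variance $R/2$. So the last expression equals $\EE R^k$, as required.

The function $R$ is continuous and non-negative, and takes the value $2n$ at the identity. We have
\[
\EE(R-4)^b\ge\EE\big[\max\{R-4,0\}^b\big]-4^b.
\]
By \eqref{eq:m2}, $\EE R=n(n+1)/A\ge2n(n+1)/(3n-2)$, which exceeds $8$ when $n\ge11$. Jensen's inequality then gives positivity for every $b$.

If $5\le n\le10$, then \eqref{eq:m2} leaves finitely many pairs $(n,s)$. For each of them the event $R>9$ has some probability $c>0$. So $\EE(R-4)^b\ge c\,5^b-4^b$, which is positive for large $b$. By \eqref{eq:m2}, the triple $(n,s,b)$ determines $(g,r,d)$.
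\end{proof}

\subsection{Large values of $r$}
In the remaining cases long partitions do occur, and we use Corollary~\ref{cor:criterion}(2).

\begin{prop}\label{prop:larger}
There is an absolute constant $n_0$ such that the SMRC class is positive whenever $n\ge n_0$ and $(m,a)\ne(2,1)$.
\end{prop}

\begin{proof}
All implied constants in this proof are absolute. Let $k\le ab$ and put $y=\xi/n$. By Lemma~\ref{lem:sizes}(1), we have $k=O(\xi)$ and $A=n+s=O(y)$.

Let $\nu\vdash k$ be balanced. Since $B'\ge n$,
\[
\sum_i\nu_i^2\le3k^2/n+2nk=O(\xi y).
\]
In particular $\nu_1=O(\xi/\sqrt n)$, so $4(\nu_1+n)+2s\le\xi/2$ for large $n$. Then $\nu$ is short, and Lemma~\ref{lem:zeros} gives $P_{\nu_i}(\xi)\ge(\xi/2)^{\nu_i}$. A semistandard tableau is determined by the number of times each letter occurs in each row, so $\bfs_\nu(1^n)\le2^{k+n^2}=e^{O(\xi)}$. Moreover,
\[
\frac{\up A\nu}{y^k}\le\prod_i\Big(\frac{A+\nu_i}{y}\Big)^{\nu_i}\le\exp\Big(\frac{kA+\sum_i\nu_i^2}{y}\Big)=e^{O(\xi)}.
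\]
By \eqref{eq:short}, we conclude that $y^k\omega_\nu\ge e^{-O(\xi)}$.

Now let $\nu\vdash k$ be long. For large $n$ we have $\nu_1\ge\xi/5$. Since $\up A\nu\ge\prod_i\nu_i!$,
\[
\frac{y^k}{\up A\nu}\le\frac{y^{\nu_1}}{\nu_1!}\,e^{(n-1)y}\le\Big(\frac{ey}{\nu_1}\Big)^{\nu_1}e^{\xi}\le\Big(\frac{5e}n\Big)^{\xi/5}e^\xi.
\]
By \eqref{eq:crude}, $y^k|\omega_\nu|\le n^{-\xi/5}e^{O(\xi)}$. For large $n$ this is smaller than the lower bound for balanced partitions.
\end{proof}

\subsection{Large values of $m$}
For fixed $n$ we can no longer afford to lose a factor $e^{O(\xi)}$. We therefore find the exact exponential order of $\omega_\nu$ for short partitions, and show that the same expression bounds $|\omega_\nu|$ for long ones.

\begin{prop}\label{prop:largem}
For each $n\ge5$ there is an $m_0(n)$ such that the SMRC class is positive whenever $m\ge m_0(n)$.
\end{prop}

\begin{proof}
Fix $n$ and let $m\to\infty$. Implied constants may depend on $n$, and all estimates are uniform in the other parameters. Let $k\le ab$, and put
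\[
\sigma=s+1,\qquad t_0=k/n,\qquad t_*=(\xi-2\sigma)/4.
\]
Since $n\ge5$, Lemma~\ref{lem:sizes}(2) gives $4t_0+2s\le\frac45(\rho+(n-1)s)\le0.9\,\xi$ for large $m$. Consequently, for large $m$,
\begin{equation}\label{eq:gap}
t_*\ge t_0+\xi/50,\qquad\text{and}\qquad\nu_1\ge t_0+\xi/50\ \text{ for every long }\nu\vdash k.
\end{equation}
As $B'\to\infty$, a balanced $\nu\vdash k$ has $\nu_i=t_0+o(\xi)$ for all $i$. Hence it is short.

\medskip
\noindent\textbf{Step 1: a concave function.}
For $0\le t\le t_*$, let $q(t)$ be the solution $q\ge1$ of
\begin{equation}\label{eq:q}
t(2+q+q^{-1})+\sigma(1+q)=\xi.
\end{equation}
It exists and is unique, because the left side increases from $4t+2\sigma$ to infinity. Set $q(t)=1$ for $t\ge t_*$. The function $q(t)$ is continuous and non-increasing, and $q(0)=\xi/\sigma-1$. Define
\[
y_q=\frac{\xi}{1+q},\qquad H(q)=s!\,e^{y_q}y_q^{-\sigma},\qquad \Phi(t)=\log H(q(t))+t\log q(t).
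\]
We have $(\log H)'(q)=-(y_q-\sigma)/(1+q)$. So $H$ decreases on $[1,q(0)]$, and \eqref{eq:q} says that $q(t)$ is a critical point of $\log H(q)+t\log q$. It follows that $\Phi'(t)=\log q(t)$ for all $t\ge0$. In particular, $\Phi$ is concave.

For $0<t<t_*$, equation \eqref{eq:q} and its derivative give
\begin{equation}\label{eq:concave}
0\le\Phi'(t)\le\log\frac\xi t,\qquad
\Phi''(t)=-\frac{2+q+q^{-1}}{t(q-q^{-1})+\sigma q}\le-\frac4\xi.
\end{equation}
Finally, $\Phi(0)=\log(s!\,e^\sigma\sigma^{-\sigma})\le1$ by Stirling's inequality.

\medskip
\noindent\textbf{Step 2: a lower bound for short partitions.}
Put $w_l=s!\,P_l(\xi)/(l+s)!$. By \eqref{eq:rec},
\[
(l+\sigma)w_{l+1}=(\xi-2l-\sigma)w_l-lw_{l-1}.
\]
We claim that $w_{l+1}/w_l\ge q(l)$ for $0\le l\le t_*$. For $l=0$ this is an equality. If $w_l/w_{l-1}\ge q(l-1)\ge q(l)$, then \eqref{eq:q} gives
\[
(l+\sigma)\frac{w_{l+1}}{w_l}\ge\xi-2l-\sigma-\frac{l}{q(l)}=(l+\sigma)q(l).
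\]
This proves the claim. Hence $\log w_l\ge\sum_{j<l}\Phi'(j)\ge\Phi(l)-1$ for $l\le t_*$.

The parts of a short partition are at most $t_*$. Moreover, $\bfs_\nu(1^n)\le\xi^{O(1)}$ and $\up A\nu\le\xi^{O(1)}\prod_i\frac{(\nu_i+s)!}{s!}$. So \eqref{eq:short} gives
\begin{equation}\label{eq:lower}
\xi^k\omega_\nu\ge\xi^{-O(1)}\exp\sum_{i=1}^n\Phi(\nu_i)\qquad\text{for short }\nu\vdash k.
\end{equation}

\medskip
\noindent\textbf{Step 3: an upper bound for all partitions.}
For any contour that winds once around the origin,
\[
\xi^l\,\eta_j\big((x-\xi^{-1})^l\big)=\frac1{2\pi\sqrt{-1}}\oint\Big(\frac\xi y-1\Big)^ly^{j-\sigma}e^y\,dy.
\]
For $q\ge1+\xi^{-1}$, use the circle $|\xi-y|=q|y|$. The real segment $[-\xi/(q-1),\,y_q]$ is a diameter of it. So on this circle $\operatorname{Re}y\le y_q\le|y|\le\xi^2$. For $0\le j<n$ we obtain
\[
s!\,\xi^l\,\big|\eta_j\big((x-\xi^{-1})^l\big)\big|\le\xi^{O(1)}H(q)\,q^l.
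\]
Apply this with $l=l_i$ and $q=\max\{q(\nu_i),1+\xi^{-1}\}$. Since $\sigma\le0.45\,\xi+1$, we have $q\le q(0)\le\xi$ for large $m$. Thus $H(q)\le H(q(\nu_i))$. Since $\nu_i=O(\xi)$, we also have $q^{l_i}\le\xi^{O(1)}q(\nu_i)^{\nu_i}$. Expanding the determinant in \eqref{eq:det} now gives
\begin{equation}\label{eq:upper}
\xi^k|\omega_\nu|\le\xi^{O(1)}\exp\sum_{i=1}^n\Phi(\nu_i)\qquad\text{for all }\nu\vdash k.
\end{equation}

\medskip
\noindent\textbf{Step 4: comparison.}
The integral of $\log(\xi/t)$ over a subinterval of $(0,\xi)$ of length $o(\xi)$ is $o(\xi)$. By \eqref{eq:concave}, a balanced $\nu$ therefore has $\sum_i\Phi(\nu_i)=n\Phi(t_0)+o(\xi)$.

For a long $\nu$, write
\[
\sum_i\Phi(\nu_i)-n\Phi(t_0)=\sum_i\big[\Phi(\nu_i)-\Phi(t_0)-\Phi'(t_0)(\nu_i-t_0)\big].
\]
Each bracket is at most $0$ by concavity. By \eqref{eq:gap} and \eqref{eq:concave}, the first bracket is at most $-\frac2\xi(\xi/50)^2=-\xi/1250$. Since $\xi\to\infty$, the bounds \eqref{eq:lower} and \eqref{eq:upper} verify Corollary~\ref{cor:criterion}(2) for large $m$.
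\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:onequadric} settles the case $(m,a)=(2,1)$. In the other cases, Propositions~\ref{prop:larger} and \ref{prop:largem} leave finitely many pairs $(m,n)$ with $n\ge5$. Each pair accounts for finitely many tuples by Lemma~\ref{lem:sizes}(1).
\end{proof}

\section{Non-emptiness of SMRC loci}\label{sec:existence}

By Lemma~\ref{lem:class}, each positivity result above gives non-emptiness on every curve. We can go a little further by adding base points, as in the trivial instances of \cite[\S4.3]{CAZ}.

\begin{lem}\label{lem:basepoint}
Fix $C$, $m$, $r$ and $a$ with $ma>r$. If $\cM^r_d(C;m,a)$ is non-empty for each admissible $d$ with $\rho\le r$, then it is non-empty for every admissible $d$.
\end{lem}

\begin{proof}
We use induction on $\rho$, and may assume that $\rho\ge n$. Adding a base point maps $\cM^r_{d-1}(C;m,a)$ into $\cM^r_d(C;m,a)$. Passing from $d$ to $d-1$ replaces $(\rho,b)$ by $(\rho-n,b-m)$. If $b>m$, then $a(b-m)\le\rho-n$, so the new tuple is admissible and induction applies.

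Suppose that $b\le m$. Since $\rho-n\ge0$, the curve has a $\g^r_{d-1}$. As in the proof of Lemma~\ref{lem:class}, we have $m(d-1)>2g-2$. So the kernel of $v_m$ for this series has dimension at least $a-(b-m)\ge a$.
\end{proof}

\begin{cor}\label{cor:explicit}
If $r\ge55$ and either $ab\le r$ or $ma>r$, then $\cM^r_d(C;m,a)$ is non-empty for every $C$.
\end{cor}

\begin{proof}
Combine Corollary~\ref{cor:small} with Lemmas~\ref{lem:class} and \ref{lem:basepoint}.
\end{proof}

\begin{cor}\label{cor:all}
Let $r\ge3$. Apart from the tuples $(2,g,3,g+2,1)$ with $g$ odd and finitely many others, $\cM^r_d(C;m,a)$ is non-empty for every $C$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $r=3$.

Let $m$ be large. By Lemma~\ref{lem:basepoint}, it suffices to treat $\rho\le3$. Lemma~\ref{lem:sizes}(2) gives $2s\le(\frac23+o(1))\xi$ and $\xi\to\infty$. So every partition of size at most $3$ is short, and Corollary~\ref{cor:criterion}(1) applies. By Lemma~\ref{lem:sizes}(1), the remaining values of $m$ give finitely many tuples with $(m,a)\ne(2,1)$.

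Finally, let $(m,a)=(2,1)$. By \eqref{eq:m2}, $d$ is $g+2$ or $g+3$. If $d=g+2$ and $g$ is even, then $b=g-4$ is even, so $\EE(R-4)^b>0$. If $d=g+3$, take a pencil of degree $\lfloor(g+3)/2\rfloor$. Its symmetric square, with a base point added if necessary, is a $\g^2_{g+3}$ that satisfies a quadratic relation. By Riemann--Roch, this series is contained in a $\g^3_{g+3}$.
\end{proof}

Together with the dimension bound in Lemma~\ref{lem:class}, these two corollaries prove Theorem~\ref{thm:existence}.

\end{document}
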